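\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title[A short proof of rigidity]{A short proof of rigidity for manifolds with weighted Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study complete manifolds of dimension $n\geq 4$ on which a Poincar\'e inequality with weight $\rho$ holds and $\Ric\geq-\frac{4}{n-1}\rho$. L. Wang proved that if $\rho$ has a non-zero limit at infinity, then such a manifold has one end or is a warped product. We give a short proof, which needs no classification of ends, no decay estimate and no sharp gradient estimate. It also shows that $\rho$ is constant in the second case.
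\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the ends of a complete manifold whose negative Ricci curvature is controlled by the weight in a Poincar\'e inequality. P. Li and J. Wang treated constant weights in \cite{LW1}, \cite{LW2} and general weights in \cite{LW3}, whose terminology we adopt. Throughout, $M$ is connected, noncompact and without boundary, and weights are continuous.

\begin{defi}
A complete manifold $M^n$ satisfies the weighted Poincar\'e inequality with weight $\rho\geq0$ if
\begin{equation}\label{wp}
Q(\psi):=\int_M\left(|\nabla\psi|^2-\rho\psi^2\right)\geq0
\end{equation}
for every $\psi\in C_c^\infty(M)$, and hence for every compactly supported $\psi\in W^{1,2}(M)$. It has property $(\mathcal P_\rho)$ if, in addition, the metric $\rho\,ds_M^2$ is complete.
\end{defi}

For weights that vanish at infinity, the following is proved in \cite{LW3}.

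\begin{thm}[P. Li \& J. Wang]
If $M^n$, $n\geq4$, has property $(\mathcal P_\rho)$, $\Ric\geq-\frac4{n-1}\rho$, and $\rho\to0$ at infinity, then $M$ has only one end.
\end{thm}

When the limit is positive, a second end can occur. The next proposition describes the model and gives the criterion by which we will recognize it.

\begin{prop}\label{prop}
Let $M^n$, $n\geq3$, be complete with more than one end, and let $\Ric\geq-\frac4{n-1}\rho$ with $\rho\not\equiv0$. Suppose that $f$ is a harmonic function such that $G=|\nabla f|$ is positive and
\begin{equation}\label{goal}
\Delta G=0,\qquad|\nabla G|^2=4\rho\,G^2.
\end{equation}
Then $\rho\equiv A^2$ for a constant $A>0$, and $M=\mathbb R\times N^{n-1}$ with $N$ compact and
\begin{equation}\label{cusp}
ds_M^2=dt^2+\eta^2(t)\,ds_N^2,\qquad\eta(t)=e^{2At/(n-1)}.
\end{equation}
\end{prop}

Our aim is a short proof of the following theorem of L. Wang \cite{W}.

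\begin{thm}[Main theorem]\label{mthm}
Let $M^n$, $n\geq4$, be a complete manifold with property $(\mathcal P_\rho)$. Suppose that $\rho$ has a non-zero limit $A^2$ at infinity, where $A>0$, and that
\[
\Ric\geq-\frac4{n-1}\rho.
\]
Then one of the following holds.
\begin{enumerate}
\item $M$ has exactly one end, and its volume is infinite.
\item $M$ has exactly two ends, one of infinite and one of finite volume. It is a warped product $\mathbb R\times N^{n-1}$, $ds_M^2=dt^2+\eta^2(t)\,ds_N^2$, with $N$ compact, $\eta>0$ and
\[
\rho=\frac{(n-1)^2}4\,\eta^{-1}\eta''.
\]
\end{enumerate}
In the second case, moreover, $\rho\equiv A^2$ and one can take $\eta(t)=e^{2At/(n-1)}$.
\end{thm}

The last sentence is not part of the statement in \cite{W}. It comes out of our argument at no extra cost.

The only earlier proof known to us is the one in \cite{W}. It excludes two nonparabolic ends by the rigidity theorem \cite[Theorem 5.2]{LW3}, and then takes a harmonic function which is proper on a parabolic end. The two ends are estimated separately, using the decay estimates of \cite{LW3}, the gradient estimate with its sharp constant, and cut-off functions depending on five parameters.

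We keep the starting point of \cite{LW3} and \cite{W}, which is to test \eqref{wp} with $|\nabla f|^{1/2}$ for a harmonic function $f$. With a cut-off function $\phi$, this leaves the error term $\int\langle\nabla\phi^2,\nabla|\nabla f|\rangle$, and the whole difficulty is to find its sign. We do this by comparing $|\nabla f|$ with a superharmonic function $v$, for which the corresponding term is nonnegative by definition. The comparison follows from one elementary pointwise inequality, \eqref{key} below. All ends are treated at once, and $\phi$ is the usual cut-off function of a ball. Besides the Bochner formula and basic elliptic theory, we quote only the Cheng--Yau gradient estimate, with an unspecified constant.

Several ingredients have earlier sources. The construction of $f$ is that of Li and Tam \cite{LT}. The linear bound for $\int_{B(R)}v$ is modeled on the Green's function estimate of Munteanu, Sung and Wang \cite{MSW}. The square root of a harmonic function is already used as a test function in \cite{W}, and an integral approach to the sharp gradient estimate appears in \cite{M}. The step from $Q(\phi g)\to0$ to an equation for $g$ is standard in criticality theory; see \cite{PT}, and \cite{CMMR} for its use in splitting theorems.

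Section 2 contains two preliminary lemmas. The Main Theorem is proved in Section 3, and Proposition \ref{prop} in Section 4.

\begin{remark}
Under the spectral condition $-\gamma\Delta+\Ric\geq0$ with $\gamma<\frac4{n-1}$, a complete manifold with more than one end is a Riemannian product \cite{APX}, \cite{CMMR}. Theorem \ref{mthm} belongs to the borderline case $\gamma=\frac4{n-1}$. There the spectral condition alone forces a warped product when $n=3$, but not when $n\geq4$ \cite{MP}, \cite{SWZ}. For $n=3$ see also \cite[Theorem B]{LW3}.
\end{remark}

\section{Preliminary}

We fix $p\in M$ and write $B(R)=B(p,R)$. The letter $C$ denotes positive constants which do not depend on $R$ or on the index $j$ below. Recall that the gradient of a locally Lipschitz function vanishes almost everywhere on each of its level sets.

\subsection{About ends}
We use the estimate of Cheng and Yau \cite{CY} in this form: \emph{if $M^n$ is complete with $\Ric\geq-H$ for a constant $H\geq0$, and $u>0$ is harmonic on $B(x,1)$, then $|\nabla u|(x)\leq C(n,H)\,u(x)$.}

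\begin{lemma}[Harmonic functions from ends]\label{ends}
Let $M$ be complete, with more than one end and with Ricci curvature bounded below. Suppose that \eqref{wp} holds and $\liminf_{x\to\infty}\rho>0$. Then $M$ carries a nonconstant harmonic function $f$ and a positive, locally Lipschitz, superharmonic function $v$ such that
\begin{equation}\label{v}
|\nabla v|=|\nabla f|\leq Cv\quad\text{a.e.},\qquad\int_{B(R)}v\leq CR\quad\text{for }R\geq1.
\end{equation}
\end{lemma}

\begin{proof}
Let $K$ be a compact smooth domain whose complement has at least two unbounded components, and let $E$ be one of them. Exhaust $M$ by bounded connected smooth open sets $\Omega_j\supset K$. Let $f_j$ be harmonic on $\Omega_j$, equal to a constant $T_j>0$ on $\partial\Omega_j\cap E$ and to $0$ on $\partial\Omega_j\setminus E$. Then $0<f_j<T_j$ in $\Omega_j$. The outward flux of $\nabla f_j$ through $\partial\Omega_j\cap E$ is positive, and we choose $T_j$ so that it equals $1$. By the divergence theorem, the flux through $\partial\Omega_j\setminus E$ is $-1$, and
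\begin{equation}\label{flux}
\int_{\partial E}|\nabla f_j|\geq1.
\end{equation}

Put $v_j=\min(f_j,T_j-f_j)$, which vanishes on $\partial\Omega_j$, and extend it by zero. For $s>0$, integration by parts gives
\[
\int_{\{f_j<s\}}|\nabla f_j|^2=\int_{\Omega_j}\langle\nabla\min(f_j,s),\nabla f_j\rangle=\min(T_j,s)\leq s,
\]
and the same holds for $T_j-f_j$. So $\min(v_j,s)$ has Dirichlet integral at most $2s$. Testing \eqref{wp} with this function, we get
\begin{equation}\label{weak}
\int_{\{v_j>s\}}\rho\leq\frac2s.
\end{equation}

The Cheng--Yau estimate for $f_j$ and $T_j-f_j$ gives $|\nabla f_j|\leq Cv_j$ on $B(R)$ as soon as $B(R+1)\subset\Omega_j$. Hence, for these $j$,
\begin{equation}\label{harnack}
e^{-CR}v_j(p)<v_j<e^{CR}v_j(p)\quad\text{on }B(R).
\end{equation}
Fix $R$ with $\int_{B(R)}\rho>0$ and take $s=e^{-CR}v_j(p)$ in \eqref{weak}. This shows that $v_j(p)$ is bounded. Replacing $f_j$ by $T_j-f_j$ changes neither $v_j$ nor $|\nabla f_j|$, so we may assume $f_j(p)=v_j(p)$. Then the $f_j$ are locally uniformly bounded. Along a subsequence, $T_j\to T\in[0,\infty]$ and $f_j$ converges smoothly on compact sets to a harmonic function $f$. By \eqref{flux}, $f$ is not constant, so $0<f<T$. Therefore
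\[
v=\lim v_j=\min(f,T-f)\qquad(v=f\text{ if }T=\infty)
\]
is positive and superharmonic, and $|\nabla v|=|\nabla f|\leq Cv$ a.e.

In particular \eqref{harnack} holds for $v$. So does \eqref{weak}, by Fatou's lemma. With $a=e^{-CR}v(p)$ and $b=e^{CR}v(p)$, we obtain for every $R$
\[
\int_{B(R)}\rho v\leq a\int_{\{v>a\}}\rho+\int_a^b\Big(\int_{\{v>s\}}\rho\Big)\,ds\leq2+2\ln\frac ba=2+4CR.
\]
Since $\rho$ has a positive lower bound outside a compact set, \eqref{v} follows.
\end{proof}

\subsection{About harmonic functions}
The next lemma is Yau's classical refinement of the Bochner formula; compare \cite[Lemma 4.1]{LW3}. We include its proof. Quotients with denominator $G$ are taken to be $0$ where $G=0$.

\begin{lemma}[Refined Bochner formula]\label{bochner}
Let $n\geq3$, $\rho\geq0$ and $\Ric\geq-\frac4{n-1}\rho$. Let $f$ be harmonic on $M^n$ and put $G=|\nabla f|$. On $\{G>0\}$,
\begin{equation}\label{boch}
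\frac{|\nabla G|^2}G-4\rho G\leq(n-1)\Delta G,
\end{equation}
and at a point of equality there is $\lambda\in\mathbb R$ with
\begin{equation}\label{hess}
\nabla^2f=\frac\lambda{n-1}\left(n\,\omega\otimes\omega-ds_M^2\right),\qquad\omega=\frac{df}G.
\end{equation}
Moreover $\sqrt G\in W^{1,2}_{\mathrm{loc}}(M)$, and every compactly supported Lipschitz function $\phi$ satisfies
\begin{equation}\label{bochweak}
\int_M\phi^2\Big(\frac{|\nabla G|^2}G-4\rho G\Big)\leq-(n-1)\int_M\langle\nabla\phi^2,\nabla G\rangle.
\end{equation}
\end{lemma}

\begin{proof}
Let $G_\varepsilon=(G^2+\varepsilon)^{1/2}$ for $\varepsilon\geq0$, and consider a point where $G_\varepsilon>0$. Let $\lambda$ be an eigenvalue of $\nabla^2f$ of largest absolute value. The other eigenvalues add up to $-\lambda$, and $\nabla G_\varepsilon=\nabla^2f(\nabla f/G_\varepsilon)$. Hence
\begin{equation}\label{kato}
|\nabla^2f|^2\geq\frac n{n-1}\lambda^2\geq\frac n{n-1}|\nabla G_\varepsilon|^2.
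\end{equation}
The Bochner formula $G_\varepsilon\Delta G_\varepsilon+|\nabla G_\varepsilon|^2=|\nabla^2f|^2+\Ric(\nabla f,\nabla f)$ now gives \eqref{boch} with $G_\varepsilon$ in place of $G$.

For $\varepsilon=0$, equality in \eqref{boch} forces equality throughout \eqref{kato}. The first equality says that the other eigenvalues all equal $-\lambda/(n-1)$. As $n\geq3$, the second then says that $\nabla f$ is an eigenvector for $\lambda$. This is \eqref{hess}.

For $\varepsilon>0$, integration by parts gives \eqref{bochweak} for $G_\varepsilon$. Let $\varepsilon\downarrow0$. Since $\nabla G_\varepsilon=(G/G_\varepsilon)\nabla G$ a.e., the right side converges, and $4|\nabla\sqrt{G_\varepsilon}|^2=|\nabla G_\varepsilon|^2/G_\varepsilon$ increases to $|\nabla G|^2/G$. Monotone convergence yields \eqref{bochweak} and $\sqrt G\in W^{1,2}_{\mathrm{loc}}$.
\end{proof}

\section{Proof of Main Theorem}

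Multiplying the metric by $4A^2$ and dividing $\rho$ by $4A^2$, we may assume that
\[
4\rho\to1\quad\text{at infinity}.
\]
For $R\geq1$, let $\phi=\phi_R$ be a Lipschitz function with $0\leq\phi\leq1$ and $|\nabla\phi|\leq1/R$, equal to $1$ on $B(R)$ and to $0$ outside $B(2R)$. By \eqref{wp}, $\int_{B(R)}\rho\leq R^{-2}\operatorname{Vol}(M)$ for all $R\geq1$, so $M$ has infinite volume. This settles the case of one end.

Suppose that $M$ has more than one end. Since $\rho$ is bounded, the Ricci curvature is bounded below. Take $f$ and $v$ from Lemma \ref{ends}, and put $G=|\nabla f|$. We will show that $G$ is positive and satisfies \eqref{goal}.

From \eqref{v} and $4\rho\to1$ we have, as $R\to\infty$,
\begin{equation}\label{err}
\int_Mv|\nabla\phi|\leq C,\qquad\int_Mv|\nabla\phi|^2\leq\frac CR,\qquad\int_M\phi^2|4\rho-1|\,v=o(R).
\end{equation}
The same bounds hold with $G$ in place of $v$, because $G\leq Cv$. For $w=G$ or $w=v$, set
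\[
\mathcal E(w)=\int_M\phi^2\Big(\frac{|\nabla w|^2}w-4\rho w\Big),\qquad\Phi(w)=\int_M\langle\nabla\phi^2,\nabla w\rangle.
\]
The weighted Poincar\'e inequality gives
\begin{equation}\label{P}
0\leq4Q(\phi\sqrt w)=\mathcal E(w)+2\Phi(w)+4\int_Mw|\nabla\phi|^2\leq\mathcal E(w)+2\Phi(w)+\frac CR,
\end{equation}
while \eqref{bochweak} reads
\begin{equation}\label{B}
\mathcal E(G)\leq-(n-1)\Phi(G).
\end{equation}
Thus everything depends on the sign of $\Phi(G)$.

\begin{lemma}\label{sign}
$\displaystyle\liminf_{R\to\infty}\Phi(G)\geq0$.
\end{lemma}

\begin{proof}
Since $v$ is superharmonic, $\Phi(v)\geq0$. By the Cauchy--Schwarz inequality and \eqref{err},
\begin{equation}\label{cs}
-\Phi(G)\leq\Phi(v)-\Phi(G)\leq C\sqrt{I/R},\qquad\text{where }I=\int_M\phi^2\,\frac{|\nabla G-\nabla v|^2}G.
\end{equation}
Here $I$ is finite by Lemma \ref{bochner}. It suffices to prove that $I=o(R)$.

The function $q=G/v$ is nonnegative, bounded and locally Lipschitz. We claim that, almost everywhere,
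\begin{equation}\label{key}
\frac{|\nabla G-\nabla v|^2}{2G}\leq\Big(\frac{|\nabla G|^2}G-G\Big)-\Big(\frac{|\nabla v|^2}v-v\Big)-2\langle\nabla v,\nabla q\rangle.
\end{equation}
Where $G=0$ this says $0\leq v$. Where $G>0$, substitute $\nabla G=v\nabla q+q\nabla v$ and $|\nabla v|=G=qv$. The right side becomes
\[
v\,\frac{|\nabla q|^2}q+v\,(q^3-q-q^2+1)=v\,\frac{|\nabla q|^2}q+v\,(q-1)^2(q+1),
\]
and the left side is
\[
\frac{|v\nabla q+(q-1)\nabla v|^2}{2qv}\leq v\,\frac{|\nabla q|^2}q+v\,(q-1)^2q.
\]
This proves \eqref{key}. Multiplying it by $\phi^2$ and integrating, we find
\[
\frac I2\leq\mathcal E(G)-\mathcal E(v)-2\int_M\phi^2\langle\nabla v,\nabla q\rangle+\int_M\phi^2(4\rho-1)(G-v).
\]

We bound the four terms in turn. By \eqref{B} and \eqref{cs}, $\mathcal E(G)\leq C\sqrt{I/R}$. By \eqref{P} and \eqref{err}, $-\mathcal E(v)\leq2\Phi(v)+C/R\leq C$. Superharmonicity gives $\int_M\langle\nabla v,\nabla(\phi^2q)\rangle\geq0$, so
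\[
-\int_M\phi^2\langle\nabla v,\nabla q\rangle\leq\int_Mq\,\langle\nabla v,\nabla\phi^2\rangle\leq C\int_Mv|\nabla\phi|\leq C.
\]
The last term is $o(R)$ by \eqref{err}. Altogether $I\leq C\sqrt{I/R}+o(R)\leq\frac12I+o(R)$, and so $I=o(R)$.
\end{proof}

Now let $g=\sqrt G$. By \eqref{P} and \eqref{B},
\[
0\leq4Q(\phi g)\leq-(n-3)\Phi(G)+\frac CR,
\]
so $Q(\phi g)\to0$ by Lemma \ref{sign}. If $\psi\in C_c^\infty(M)$ and $B(R)$ contains its support, the Cauchy--Schwarz inequality for the nonnegative form $Q$ gives
\[
\Big(\int_M\big(\langle\nabla g,\nabla\psi\rangle-\rho g\psi\big)\Big)^2\leq Q(\phi g)\,Q(\psi).
\]
Letting $R\to\infty$, we get $\Delta g=-\rho g$ weakly. Thus $g$ is continuous, nonnegative, superharmonic and not identically zero, so $g>0$ by the strong minimum principle. Hence $G$ is smooth, and the equation for $g$ becomes
\begin{equation}\label{eqG}
\frac{|\nabla G|^2}G-4\rho G=2\Delta G.
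\end{equation}
Comparison with \eqref{boch} gives $(n-3)\Delta G\geq0$. As $n\geq4$, we have $\Delta G\geq0$, and therefore
\[
0\leq\int_{B(R)}\Delta G\leq\int_M\phi^2\Delta G=-\Phi(G).
\]
By Lemma \ref{sign} again, $\Delta G=0$. Together with \eqref{eqG}, this is \eqref{goal}.

Proposition \ref{prop} now shows that $\rho$ is constant, hence equal to its limit $A^2$, and that $M$ is the warped product \eqref{cusp} with $N$ compact. In particular $\frac{(n-1)^2}4\eta^{-1}\eta''=A^2=\rho$. The volume element is $e^{2At}\,dt\,dV_N$, so the end $\{t>0\}$ has infinite volume and the end $\{t<0\}$ has finite volume. \qed

\section{Warped product: proof of Proposition \ref{prop}}

By \eqref{goal}, both sides of \eqref{boch} vanish, so \eqref{hess} holds at every point. Evaluating it on $\nabla f/G$ gives
\[
dG=\kappa\,df,\qquad\kappa=\frac\lambda G=\frac{\langle\nabla G,\nabla f\rangle}{G^2}\in C^\infty(M).
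\]
The exterior derivative of this equation is $d\kappa\wedge df=0$. Its divergence is $\langle\nabla\kappa,\nabla f\rangle=0$, because $f$ and $G$ are harmonic. Since $df$ never vanishes, $\kappa$ is constant. By \eqref{goal}, $4\rho=\kappa^2$, so $\rho\equiv A^2$ with $A=|\kappa|/2>0$.

Put $t=-\frac1{2A}\ln G$. Then $dt=\pm\omega$, so $|\nabla t|=1$. From $\nabla^2G=\kappa\nabla^2f$ and \eqref{hess} with $\lambda=\kappa G$, we compute
\[
\nabla^2t=2A\,dt^2-\frac{\nabla^2G}{2AG}=\frac{2A}{n-1}\left(ds_M^2-dt^2\right).
\]
As $M$ is complete, the flow of the unit vector field $\nabla t$ exists for all time. It identifies $M$ with $\mathbb R\times N$, where $N=\{t=0\}$, and $ds_M^2=dt^2+h_t$ for a family of metrics $h_t$ on $N$. These satisfy $\partial_th_t=2\nabla^2t=\frac{4A}{n-1}h_t$, which integrates to \eqref{cusp}.

Finally, $N$ is connected because $M$ is. If $N$ were noncompact, the complement of $[-a,a]\times K$ would be connected for every $a>0$ and every compact $K\subset N$, and $M$ would have only one end. Hence $N$ is compact. \qed

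\end{document}
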